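# Nonsingular compactifications of configuration spaces dominated by the Fulton–MacPherson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nonsingular complex projective variety other than a projective space. We list all nonsingular projective compactifications of the configuration space of $n$ points on $X$ that are dominated by $X[n]$. Each is an iterated blowup of $X^n$, encoded by a hypergraph. For $n\ge3$, projective spaces are exactly the varieties for which the list is incomplete. Over any algebraically closed field, we also determine the families of diagonals for which Routis's construction is nonsingular.

## 1. Introduction

The configuration space $F(X,n)$ of $n$ distinct labeled points on a nonsingular variety has two basic compactifications: the product $X^n$ and the Fulton–MacPherson space $X[n]$ [FM]. Routis [Ro] interpolated between them by attaching weights to the points. His main theorem says that the resulting spaces $X_{\mathcal A}[n]$ are nonsingular iterated blowups of $X^n$ with normal crossings boundary.

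These spaces are wonderful compactifications in the sense of De Concini–Procesi [DP] and Li [Li]. So are the spaces that Kuperberg and Thurston attach to graphs [Li, §4.3], and those obtained by replacing weights with simplicial complexes, as in [AG]. The Chow ring computation of [Ro] was extended in [Pe] and [GGG]. For $\overline M_{0,n}$, Moon, Summers, von Albade and Xie [MSAX] determined which *modular* contractions are nonsingular. Faber and Westra [FW] showed that Li's hypothesis is not necessary for nonsingularity.

In this work we find the exact range of Routis's theorem. We classify the nonsingular compactifications dominated by $X[n]$, assuming neither a modular interpretation nor a morphism to $X^n$. The existence of that morphism turns out to distinguish all other varieties from projective space.

### 1.1. Precise statement of results

Let $X$ be a nonsingular variety of dimension $d\geq1$ over an algebraically closed field $k$, and let $N=\{1,\dots,n\}$ with $n\ge2$. A *family* is a set $\mathcal H$ of subsets of $N$, each with at least two elements. Let $X_{\mathcal H}[n]$ be the closure of $F(X,n)$ in
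$$X^n\times\prod_{S\in\mathcal H}Bl_{\Delta_S}X^n,$$
where $\Delta_S$ is the diagonal on which the points labeled by $S$ coincide. The weighted spaces arise when $\mathcal H$ consists of the sets of total weight greater than $1$.

We call $\mathcal H$ *reduced* if none of its diagonals is a divisor. This is automatic for $d\ge2$. For $d=1$ it is achieved by discarding the pairs, which does not change $X_{\mathcal H}[n]$. A family is *connected* if it cannot be split into two nonempty subfamilies with disjoint unions.

**Definition:** A *cycle* is a sequence of distinct sets $S_1,\dots,S_r$, $r\ge2$, for which there are distinct labels $v_i\in S_i\cap S_{i+1}$, with indices modulo $r$. A family is *cycle-closed* if it contains the union of each of its cycles. The smallest cycle-closed family containing $\mathcal H$ is denoted by $\overline{\mathcal H}$.

A compactification $Y$ of $F(X,n)$ is *dominated* by $X[n]$ if the identity of $F(X,n)$ extends to a morphism $X[n]\to Y$. For $X=\mathbb P^d$, let $C_j\subset X[n]$ be a curve on which all labels except $j$ sit at one point, with a fixed screen, while the $j$-th point moves along a line through that point.

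**Main Theorem** (Sections 4 and 5): *Let $X$ be a nonsingular complex projective variety of dimension $d$.*

1. *If $X\not\cong\mathbb P^d$, the nonsingular projective compactifications of $F(X,n)$ dominated by $X[n]$ are exactly the spaces $X_{\mathcal B}[n]$ with $\mathcal B$ reduced and cycle-closed. Each occurs for a unique $\mathcal B$.*
2. *If $X=\mathbb P^d$ and $n\ge3$, there are others. For $d\ge2$, the $X_{\mathcal B}[n]$ are exactly those in which none of $C_1,\dots,C_n$ is contracted.*

The next theorem holds in every characteristic and needs no projectivity.

**Main Theorem 2** (Sections 2 and 3):

1. *If $\mathcal B$ is cycle-closed, then $X_{\mathcal B}[n]$ is nonsingular. It is the iterated blowup of $X^n$ along the dominant transforms of the $\Delta_S$, $S\in\mathcal B$, in ascending dimension order. The preimage of these diagonals is a union of transversal nonsingular divisors $D_S$. An intersection $D_{S_1}\cap\dots\cap D_{S_r}$ is nonempty exactly when no connected family of two or more pairwise incomparable $S_i$ has its union in $\mathcal B$.*
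2. *Every nonsingular variety $Y$ through which $X[n]\to X^n$ factors by proper birational morphisms is $X_{\mathcal B}[n]$ for a unique reduced cycle-closed $\mathcal B$. For two such families $\mathcal B'\subset\mathcal B$, the morphism $X_{\mathcal B}[n]\to X_{\mathcal B'}[n]$ is a sequence of $|\mathcal B\setminus\mathcal B'|$ blowups with nonsingular centers.*
3. *Let $\mathcal H$ be any reduced family. Then $X_{\mathcal H}[n]$ is nonsingular if and only if, for every $U\in\overline{\mathcal H}$ and every partition of $U$ into three nonempty parts, some $S\in\mathcal H$ with $S\subseteq U$ meets all three parts. In that case $X_{\mathcal H}[n]=X_{\overline{\mathcal H}}[n]$.*

Part (1) contains Routis's theorem and, like it, is an application of [Li]. The substance lies in the other statements. The partition condition in (3) is a rooted form of one used in phylogenetics [SS].

**Remark:** Weights produce at most $2^{n^2}$ families, by the standard bound on threshold functions. Any collection of $\lfloor n/2\rfloor$-element sets, together with all larger sets, is cycle-closed. So for $n\ge6$ the list has at least $2^{\binom n{\lfloor n/2\rfloor}}$ members.

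The members to which the action of the symmetric group extends are exactly the spaces with equal weights. Indeed, for $t\ge2$ a set with $t+1$ elements is the union of a cycle of $t$-element sets.

We do not list the additional compactifications for $\mathbb P^d$, nor do we treat nonprojective compactifications that have no morphism to $X^n$.

**Conventions:** Varieties are integral and separated. $\mathbb P(V)$ is the space of lines in $V$. A *screen* of $S$ at $x$ is a tuple in $(T_xX)^S$, not all equal, up to translation and scaling [FM].

## 2. Compactifications attached to families of diagonals

### 2.1. Building sets and wonderful compactifications

Let $\mathcal G$ be a finite set of proper closed subvarieties of a nonsingular variety $M$. Suppose that every nonempty scheme-theoretic intersection of members is a nonsingular variety. The *factors* of such an intersection are the minimal members containing it.

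The set $\mathcal G$ is a *building set* if the factors of each intersection are transversal, that is, their conormal spaces are linearly independent. A subset of $\mathcal G$ is a *nest* if each of its subsets of pairwise incomparable members is the set of factors of its intersection. Let $M_{\mathcal G}$ be the closure of $M\setminus\bigcup_{F\in\mathcal G}F$ in $M\times\prod_F Bl_FM$.

**Theorem 1** ([Li, Theorems 1.2 and 1.3]). *For a building set $\mathcal G$, the variety $M_{\mathcal G}$ is nonsingular and is the blowup of $\prod_F I_F$. The preimage of $\bigcup F$ is a union of transversal nonsingular divisors $D_F$. A set of these divisors meets exactly when it is indexed by a nest. If $\mathcal G$ is ordered so that every initial segment is a building set, for instance by ascending dimension, then $M_{\mathcal G}$ is the iterated blowup along the dominant transforms in that order, and all centers are nonsingular.*

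The valuation of $D_F$ is the order of vanishing along $F$. Hence
$$I_F\cdot\mathcal O_{M_{\mathcal G}}=\mathcal O(-E_F),\qquad E_F:=\sum_{F'\subseteq F}D_{F'}.\tag{1}$$

### 2.2. Cycle-closed families

**Lemma 1.** *The set $\{\Delta_S\}_{S\in\mathcal B}$ is a building set if and only if $\mathcal B$ is cycle-closed.*

**Proof:** Intersections of diagonals are isomorphic to powers of $X$. Consider the incidence graph between distinct sets $S_1,\dots,S_r$ and their labels, and let $c$ be its number of components. The intersection of the $\Delta_{S_i}$ has codimension $d(|\bigcup S_i|-c)$. This equals $d\sum(|S_i|-1)$ exactly when the graph is a forest. So diagonals are transversal exactly when their index sets contain no cycle.

The factors of an intersection are indexed by the maximal members of $\mathcal B$ lying in a block of the corresponding partition of $N$. If $\mathcal B$ is cycle-closed, maximality excludes a cycle among them.

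Conversely, assume the building condition. Let $S_1,\dots,S_r$ be a cycle with labels $v_i$ and union $U$. The maximal members of $\mathcal B$ inside $U$ form a forest. Choose such a member $T_i\supseteq S_i$ for each $i$. If $T_i\ne T_{i+1}$, deleting $v_i$ separates them in the forest. But going around the cycle the other way joins them without using $v_i$. So all $T_i$ coincide, and $U=T_1\in\mathcal B$. ∎

*Proof of Main Theorem 2(1):* By Theorem 1 and Lemma 1, only the nests remain to be identified. Let $\mathcal T\subseteq\mathcal B$ consist of incomparable sets. If a connected subfamily with at least two members has its union in $\mathcal B$, then those members do not index factors of $\bigcap_{S\in\mathcal T}\Delta_S$.

Suppose there is no such subfamily. Let $T\in\mathcal B$ lie in the union of a component of $\mathcal T$, but in no member of $\mathcal T$. Join one label of $T$ to each of its other labels by a shortest chain in $\mathcal T$. Each chain forms a cycle with $T$, so its union with $T$ lies in $\mathcal B$. These unions share at least two labels, so their total union lies in $\mathcal B$. This is the union of a connected subfamily of $\mathcal T$ with at least two members, a contradiction. Hence $\mathcal T$ indexes the factors of its intersection. ∎

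## 3. Nonsingular contractions over the ambient variety

This section rests on the following converse of Theorem 1.

**Theorem 2.** *Let $\mathcal G$ be a building set in $M$ whose members have codimension at least $2$. Suppose $M_{\mathcal G}\to M$ factors into proper birational morphisms $M_{\mathcal G}\xrightarrow{g}Y\to M$, with $Y$ nonsingular. Let $\mathcal G'$ consist of those $F$ for which $D_F$ is not contracted. Then $\mathcal G'$ is a building set, $Y=M_{\mathcal G'}$, and $g$ is a sequence of $|\mathcal G\setminus\mathcal G'|$ blowups with nonsingular centers.*

We use *purity*: the exceptional locus of a proper birational morphism onto a nonsingular variety has pure codimension one [De, 1.40].

### 3.1. Two lemmas

**Lemma 2.** *Let $h:\Phi\to Y$ be a morphism from a projective variety to a nonsingular variety. If $h$ contracts a curve that meets every prime divisor of $\Phi$, then $h$ is constant.*

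**Proof:** The complement of an affine neighborhood of the image of the curve is the support of a Cartier divisor. Its preimage misses the curve, so it is empty. Thus $\Phi$ maps to an affine variety. ∎

The next lemma is classical over $\mathbb C$; compare [ES, Theorem 1.1].

**Lemma 3.** *Let $g:W\to Y$ be a projective birational morphism of nonsingular varieties whose exceptional locus is a prime divisor $D$. Then $-D$ is $g$-ample and all contracted curves are numerically proportional. Every point of $D$ lies on a contracted rational curve $\ell$ with $D\cdot\ell=-1$.*

**Proof:** We have $\operatorname{Pic}W=g^*\operatorname{Pic}Y+\mathbb ZD$, which gives the proportionality. Some multiple of $D$ is $g$-ample. It is a negative multiple, since $g_*\mathcal O(jD)=\mathcal O_Y$ for $j\ge0$.

Work near a nonsingular point of $\Sigma=g(D)$, which has codimension $r\ge2$. The differential of $g$ has corank at least $r-1$ along $D$. So $K_W=g^*K_Y+aD$ with $a\ge r-1$.

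The exceptional divisor of $Bl_\Sigma Y$ has discrepancy $r-1$, and its center on $W$ lies in $D$. If that center were smaller than $D$, the discrepancy would be at least $a+1$. So the two divisors define the same valuation. Hence $g_*\mathcal O(-jD)=I_\Sigma^j$, and $g$ is the blowup of $\Sigma$ near the chosen point.

This gives $\ell$ through a general point of $D$. Specializations of $\ell$ have degree $1$ for the $g$-ample divisor $-D$, so they remain irreducible rational curves. They cover $D$. ∎

### 3.2. Removing one divisor

**Proposition 1.** *In the situation of Theorem 2, let $F$ be maximal under inclusion among the members whose divisors are contracted. Then the minimal members $F_1,\dots,F_m$ strictly containing $F$ are transversal. Moreover, a general point of $D_F$ lies on a contracted curve of degree zero on every $E_{F'}$ with $F'\ne F$.*

**Proof:** Transversality can be checked at one point, since intersections are nonsingular and irreducible. So we may delete from $M$ all members not containing $F$. Put $W=M_{\mathcal G}$. Now $D_F$ is the whole exceptional locus of $g$, and Lemma 3 applies.

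Fix $x\in F$. Put $V=T_xM/T_xF$ and $\mathcal U=\{T_xF'/T_xF: F'\supsetneq F\}$. The minimal elements $U_1,\dots,U_m$ of $\mathcal U$ correspond to the $F_i$, and the $\mathbb P(U)$ form a building set in $\mathbb P(V)$.

In $Bl_FM$, the fiber $\mathbb P(V)$ is transversal to all intersections of the strict transforms. The remaining blowups therefore restrict to it (compare [Za, Appendix A]). So the fiber $P$ of $D_F\to F$ over $x$ is the wonderful compactification
$$P\subset\mathbb P(V)\times\prod_{U\in\mathcal U}\mathbb P(V/U).$$
Let $H=-D_F|_P$ and $h_U=-E_{F'}|_P$ be the hyperplane classes of the factors. By (1),
$$h_U=H-\sum_{U'\subseteq U}D_{U'}.$$
Contracted curves lie in fibers over $M$. So $P$ is covered by the curves $\ell$ of Lemma 3, with $H\cdot\ell=1$. Their degrees on $D_U$ and $h_U$ do not depend on $\ell$, and are nonnegative.

*Claim 1: Every $U\in\mathcal U$ contains exactly one $U_i$, and $h_U\cdot\ell=0$.*

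First let $U$ be minimal. Then $D_U$ is the closure of the image of $\mathbb P(U)\times\mathbb P(V/U)$. The maps to $\mathbb P(V/U')$ with $U'\supseteq U$ depend only on the second factor. The remaining maps, including the one to $\mathbb P(V)$, depend only on the first. Hence $D_U=D'\times D''$, with $H$ pulled back from $D'$ and $h_U$ from $D''$.

Suppose $D_U\cdot\ell=0$, so that $h_U\cdot\ell=1$. A curve $\ell$ through a point of $D_U$ then lies in $D_U$. Write its normalization as $(\sigma',\sigma'')$, where $\sigma''$ is nonconstant. The map $g\circ(\sigma'\times\sigma'')$ contracts the diagonal of $\mathbb P^1\times\mathbb P^1$, so it is constant by Lemma 2. Thus $g$ contracts a curve of $H$-degree zero, contrary to Lemma 3.

Therefore $D_{U_i}\cdot\ell=1$ for all $i$. For arbitrary $U$ we get
$$0\le h_U\cdot\ell\le1-\#\{i:U_i\subseteq U\}.$$
This proves Claim 1 and the last assertion of the proposition.

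Let $\mathcal U_i=\{U\in\mathcal U:U\supseteq U_i\}$. Let $Z_i\subset\prod_{U\in\mathcal U_i}\mathbb P(V/U)$ be the wonderful compactification of $\mathbb P(V/U_i)$, and let $\lambda_i\subset V/U_i$ be the tautological line. On the nonsingular variety $Z=\prod Z_i$, the bundle
$$Q=\bigoplus_i (V/U_i)/\lambda_i$$
has rank $q=\dim Z$.

*Claim 2: $P$ is the zero scheme in $\mathbb P(V)\times Z$ of the natural map $\mathcal O(-1)\to Q$.*

The $i$-th equation alone defines a projective bundle $P_i\subset\mathbb P(V)\times Z_i$ over $Z_i$. Being integral, $P_i$ is the blowup of $\mathbb P(V)$ along $\prod_{U\in\mathcal U_i}I_{\mathbb P(U)}$. The zero scheme is the fiber product of the $P_i$ over $\mathbb P(V)$.

Near $[v]$, the $i$-th ideal involves only the linear equations of those $U\in\mathcal U_i$ that contain $v$. The minimal members through $v$ are transversal, so by Claim 1 these spaces of equations are independent as $i$ varies. Thus the fiber product is locally a product of blowups of affine spaces. It is therefore integral and equals $P$.

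*Claim 3: The map $V\to Q_z$ is surjective for every $z$ in the image of $P$.*

Let $K$ be its kernel and $e$ the dimension of its cokernel. The fiber of $P$ over $z$ is $\Phi=\mathbb P(K)$. It contains a curve $\ell$, so $\dim K\ge2$, and Lemma 2 shows that $g(\Phi)$ is a point $y$. The fibers of $g$ are connected, and all contracted curves have degree zero on every $h_U$. Hence $g^{-1}(y)=\Phi$ as a set.

We bound the embedding dimension at $y$ using the conormal bundle of $\Phi$, in the manner of [AW]. By Claim 2, $N^*_{\Phi/P}$ is the cokernel of
$$Q_z^*\otimes\mathcal O(-1)\longrightarrow \big((V/K)^*\otimes\mathcal O(-1)\big)\oplus\mathcal O^q.$$
The first component is surjective. So there is an exact sequence of bundles
$$0\to\mathcal O(-1)^e\to\mathcal O^q\to N^*_{\Phi/P}\to0.$$
Let $I$ be the ideal of $\Phi$ in $W$. The chain $\Phi\subset P\subset D_F\subset W$ filters $I/I^2$ with quotients $N^*_{\Phi/P}$, $\mathcal O^{\dim F}$ and $\mathcal O(1)$.

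Each $\operatorname{Sym}^aN^*_{\Phi/P}$ has a Koszul resolution whose $i$-th term is a sum of copies of $\mathcal O(-i)$. Also $H^{i+1}(\Phi,\mathcal O(t-i))=0$ for $i,t\ge0$. It follows that $H^1(I^j/I^{j+1})=0$ for all $j$, and that
$$h^0(I/I^2)=q+\dim F+\dim K=\dim M+e.$$
By the theorem on formal functions, $\mathfrak m_y/\mathfrak m_y^2\to H^0(I/I^2)$ is surjective. Since $Y$ is nonsingular, $e=0$. This proves Claim 3.

In particular $\dim V-q\ge2$. So $V\to Q_z$ has a nonzero kernel for every $z\in Z$, and $P\to Z$ is surjective. Thus Claim 3 holds for every choice of the lines $\lambda_i$.

Finally, suppose $\sum\phi_i=0$ with $\phi_i\in(V/U_i)^*$. Since $\dim V/U_i\ge2$, we may choose $\lambda_i\subseteq\ker\phi_i$. Injectivity of $Q_z^*\to V^*$ gives $\phi_i=0$ for all $i$. So the $F_i$ are transversal. ∎

*Proof of Theorem 2:* If no $D_F$ is contracted, $g$ is an isomorphism by purity. Otherwise choose $F$ as in Proposition 1.

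We check that $\mathcal G\setminus\{F\}$ is a building set. Only intersections having $F$ as a factor are affected. Their new factors are among the $F_i$ and the other old factors. The conormal spaces of the $F_i$ are independent and lie in that of $F$, so the new factors are transversal.

Apply Theorem 1 with $F$ listed last. It shows that $\rho:M_{\mathcal G}\to M_{\mathcal G\setminus\{F\}}$ is a blowup with nonsingular center. The curves of Proposition 1 are contracted by both $\rho$ and $g$. So $D_F$ is the exceptional divisor of $\rho$, and its image in the normalization $\Gamma$ of the image of $(\rho,g)$ has codimension at least $2$.

By purity, $\Gamma\to M_{\mathcal G\setminus\{F\}}$ is an isomorphism. Hence $g$ factors through $\rho$, and we conclude by induction on $|\mathcal G|$. ∎

Main Theorem 2(2) follows from Theorem 2 and Lemma 1.

### 3.3. Arbitrary families of diagonals

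*Proof of Main Theorem 2(3):* Suppose $X_{\mathcal H}[n]$ is nonsingular. By part (2) it equals some $X_{\mathcal B}[n]$. No $D_S$ with $S\in\mathcal H$ is contracted, so $\mathcal B\supseteq\overline{\mathcal H}$. Hence $X_{\mathcal H}[n]$ maps to $Bl_{\Delta_U}X^n$ for every $U\in\overline{\mathcal H}$.

Suppose that a partition of such a $U$ violates the condition. In local coordinates on $X$, consider the formal arcs
$$x_i=tc_iw+t^2w_i\qquad(i\in U).$$
Here $w\ne0$, the $w_i$ are distinct, and $c_i$ equals $0$, $1$ or $c\in k\setminus\{0,1\}$ according to the part containing $i$. Keep the other labels at distinct points elsewhere. Every $S\in\mathcal H$ inside $U$ meets at most two parts, so the limit in $X_{\mathcal H}[n]$ is independent of $c$. But the limit in $Bl_{\Delta_U}X^n$ depends on $c$, a contradiction.

Conversely, assume the condition. It suffices to show that $I_{\Delta_U}$ becomes invertible on $X_{\mathcal H}[n]$ for each $U\in\overline{\mathcal H}$, since then $X_{\mathcal H}[n]=X_{\overline{\mathcal H}}[n]$. Work near a point $y$ over $\Delta_U$, and let $S$ range over the members of $\mathcal H$ inside $U$.

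Put $V_U=(k^d)^U/k^d$. Local coordinates on $X$ give a $V_U$-valued function $\xi$ whose components generate the pullback of $I_{\Delta_U}$. Since $I_{\Delta_S}$ has become invertible, the projection $\xi_S$ lies in a line subbundle $\lambda_S\subset V_S\otimes\mathcal O$. So $\xi$ is killed by
$$\varphi:V_U\otimes\mathcal O\longrightarrow\bigoplus_S(V_S\otimes\mathcal O)/\lambda_S.$$
If $\dim\ker\varphi(y)\le1$, Cramer's rule shows that all components of $\xi$ are multiples of one of them, as required.

Suppose instead that $u,v\in\ker\varphi(y)$ are independent. The sets $S$ form a connected family with union $U$, because unions of connected subfamilies of $\mathcal H$ form a cycle-closed family. So $u_{S_0}\ne0$ for some $S_0$. Subtracting a multiple of $u$, we arrange that $v_{S_0}=0$. Normalize $u_{i_0}=v_{i_0}=0$ for some $i_0\in S_0$. The three sets
$$\{i:u_i=v_i=0\},\qquad\{i:u_i\ne0=v_i\},\qquad\{i:v_i\ne0\}$$
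are nonempty and partition $U$. If $S$ meets all three, then $u_S$ and $v_S$ are independent. This is impossible, as both lie in $\lambda_S(y)$. ∎

## 4. The example of projective space

**Proposition 2.** *For $X=\mathbb P^d$ and $n\ge3$, some nonsingular projective compactification dominated by $X[n]$ admits no morphism to $X^n$ extending the identity.*

**Proof:** Write $X=\mathbb P(V)$. On $X[2]$, the first point defines a line subbundle $\lambda\subset V\otimes\mathcal O$. Consider the elementary transformation
$$\mathcal E=\ker\big(V\otimes\mathcal O\to(V/\lambda)|_{D_{12}}\big).$$
Then $Y=\mathbb P(\mathcal E)\times X^{n-3}$ is a nonsingular projective compactification of $F(X,n)$.

Choose a local frame of $V\otimes\mathcal O$ whose first vector spans $\lambda$, and a local equation $\varepsilon$ of $D_{12}$. The rational map $X[2]\times X\dashrightarrow\mathbb P(\mathcal E)$ is
$$x_3=[y_0:\dots:y_d]\longmapsto[\varepsilon y_0:y_1:\dots:y_d].$$
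Its base ideal is the pullback of $I_{\Delta_{123}}$, which is invertible on $X[n]$. So $X[n]$ dominates $Y$. Over $\varepsilon=0$, the curve on which $x_3$ moves along a line through $x_1$ is contracted in $Y$. It is not contracted in $X^n$. ∎

## 5. Arbitrary nonsingular contractions

Now let $k=\mathbb C$ and let $X$ be projective. Let $Y$ be a nonsingular projective compactification of $F(X,n)$ dominated by $g:X[n]\to Y$, and write $\pi:X[n]\to X^n$. In view of Main Theorem 2 and Proposition 2, the Main Theorem is a consequence of the following.

**Theorem 3.** *Suppose either that $X\not\cong\mathbb P^d$, or that $X=\mathbb P^d$ with $d\ge2$ and $g$ contracts no $C_j$. Then $\pi$ factors through $g$.*

We assume throughout that $\pi$ does not factor. We first find a contracted rational curve that moves in a boundary divisor. We then show that the pullback of an ample divisor on $Y$ cannot have degree zero on it.

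### 5.1. A contracted curve

Let $\Gamma$ be the normalization of the image of $X[n]$ in $Y\times X^n$. The map $\Gamma\to Y$ is not an isomorphism, so by purity it has an exceptional divisor. Its strict transform is a boundary divisor $D_S\subset X[n]$.

By Abhyankar's lemma, a general point of an exceptional divisor over a nonsingular variety lies on a contracted rational curve [De, Proposition 1.43]. Taking strict transforms gives a map
$$C:\mathbb P^1\to D_S$$
that is contracted by $g$ but not by $\pi$, and passes through a very general point $C(t_0)$ of $D_S$. Let $\gamma_j:\mathbb P^1\to X$ be its coordinates. At least one of them is nonconstant. This already settles $d=1$, so assume $d\ge2$.

Fix a label $*\in S$ and put $N'=(N\setminus S)\cup\{*\}$. The maps $\gamma_j$, $j\in N'$, are distinct, and $\gamma_j=\gamma_*$ for $j\in S$. The screen of $S$ along $C$ is given by distinct rational sections $u_i$, $i\in S$, of $\gamma_*^*T_X$. We take them regular, with distinct values, at $t_0$.

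Write the pullback of an ample divisor on $Y$ as
$$L=\pi^*A-\sum_Ta_TD_T,$$
and put $a_T=0$ for $|T|\le1$. Then $L$ is nef, $L\cdot C=0$, and $L$ is positive on every curve meeting $F(X,n)$.

Let $A_j$ be the numerical class of the restriction of $A$ to the $j$-th factor. Since $\pi\circ C$ factors through $(\mathbb P^1)^n$, we have $\pi^*A\cdot C=\sum_jA_j\cdot\gamma_j$. Moving one point along a curve $R\subset X$ that avoids the other points shows that $A_j\cdot R>0$. Define
$$\alpha_j=\min_R A_j\cdot R\ \ge1,\qquad \alpha_S=\sum_{j\in S}\alpha_j.$$
For $j\in N'$ and $T\subseteq N'$, put
$$\alpha'_j=\begin{cases}\alpha_j&j\ne*,\\ \alpha_S-2a_S&j=*,\end{cases}\qquad a'_T=\begin{cases}a_T&*\notin T,\\ a_{T\cup S}-a_S&*\in T.\end{cases}$$

### 5.2. Degrees of curves

Let $p$ and $p'$ be the forgetful maps to $X[S]$ and $X[N']$. They preserve the divisors $E_T=\sum_{T'\supseteq T}D_{T'}$ of (1). Hence $p^*D_U=\sum_{T\cap S=U}D_T$, and likewise for $p'$. A divisor $D_T$ meets $D_S$ only if $T$ and $S$ are disjoint or comparable. Therefore
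$$\Big(\sum_Ta_TD_T\Big)\Big|_{D_S}=\Big(p^*\sum_{T\subseteq S}a_TD_T+p'^*\sum_{T\subseteq N'}a'_TD_T\Big)\Big|_{D_S}.\tag{2}$$

We express the degrees of both terms through contact orders. Consider a tuple indexed by a finite set $J$, consisting either of distinct maps from $\mathbb P^1$ to a variety, or of distinct rational sections of a vector bundle on $\mathbb P^1$. Let $v_t(i,j)$ be the order of contact of two maps at $t$, or the order at $t$ of the difference of two sections.

For $s\in\mathbb Z$, the relation $v_t(i,j)\ge s$ defines a partition $\Pi_{t,s}$ of $J$. Let $b$ be a function on subsets of $J$ that vanishes on singletons, and write $b(\Pi)$ for its sum over the blocks of $\Pi$. Set
$$c_b=\sum_t\Big(\sum_{s\ge1}b(\Pi_{t,s})+\sum_{s\le0}\big(b(\Pi_{t,s})-b_J\big)\Big).$$

A tuple of maps to $X$ defines a curve in $X[J]$. A tuple of sections of a pullback of $T_X$ defines a curve in $D_J\subset X[J]$. In both cases $E_T$ has degree $\sum_t\min_{i,j\in T}v_t(i,j)$. For maps this follows from (1). For sections it holds because $\mathcal O(E_T)$ restricts to the tautological line spanned by the screen of $T$.

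Inverting the relation between the $E_T$ and the $D_T$ shows that $\sum b_TD_T$ has degree $c_b$. So (2) and $L\cdot C=0$ give
$$\sum_{j\in N}A_j\cdot\gamma_j=c_a(u)+c_{a'}(\gamma).\tag{3}$$

### 5.3. Consequences of nefness

In the test curves below, labels that are not mentioned stay at distinct points away from the others.

**Lemma 4.**

1. *For disjoint $U,U'$ we have $a_{U\cup U'}\ge a_U+a_{U'}$, and likewise for $a'$. In particular $a,a'\ge0$, and $c_a$, $c_{a'}$ do not decrease when contact orders increase.*
2. *For $j\in N'$ and $U\subseteq N'\setminus\{j\}$ we have $a'_{U\cup j}-a'_U\le\alpha'_j$. In particular $\alpha_S\ge2a_S$.*

**Proof:** (1) We may assume $U,U'$ nonempty. Place $U\cup U'$ at a point $x$, with a screen consisting of the two clusters $U$ and $U'$. Let their difference move along a line in $\mathbb P(T_xX)$, and keep the screens of $U$ and $U'$ fixed.

On this curve, $E_T$ has degree $-1$ if $T\subseteq U\cup U'$ meets both clusters, and degree $0$ otherwise. So $L$ has degree $a_{U\cup U'}-a_U-a_{U'}$, which is therefore nonnegative. The statement for $a'$ follows from its definition. Increasing contact orders coarsens the partitions, which gives the last assertion.

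(2) Let $j\in N$, and let $U,U'\subseteq N\setminus\{j\}$ be disjoint. Place $U$ and $U'$, with fixed screens, at two nonsingular points of a curve $R$ with $A_j\cdot R=\alpha_j$. Let $x_j$ move along $R$.

Now $E_T$ has degree $1$ if $j\in T$ and $T\setminus\{j\}$ lies in $U$ or in $U'$, and degree $0$ otherwise. So the degree of $L$ is
$$\alpha_j-(a_{U\cup j}-a_U)-(a_{U'\cup j}-a_{U'})\ \ge0.\tag{4}$$
Taking $U'=\emptyset$ proves (2) for $j\ne*$.

For $j=*$, write $S=\{j_1,\dots,j_s\}$. Apply (4) to $j_r$ with the sets $U\cup\{j_1,\dots,j_{r-1}\}$ and $\{j_{r+1},\dots,j_s\}$, and sum over $r$. This gives $\alpha_S\ge a_{U\cup S}-a_U+a_S$, as required. ∎

**Lemma 5.**

1. *Let $\omega:\gamma_*^*T_X\to\mathcal O(\nu)$ be a homomorphism such that the $\omega(u_i)$ are distinct. Then*
$$\sum_{j\in N}A_j\cdot\gamma_j\le\nu a_S+c_{a'}(\gamma).\tag{5}$$
2. *Let $f_j:\mathbb P^1\to\mathbb P^1$, $j\in N'$, be distinct maps of degrees $\delta_j$. Then*
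$$c_{a'}(f)\le\sum_{j\in N'}(a'_{N'}-a'_{N'\setminus j})\,\delta_j\le\sum_{j\in N'}\alpha'_j\delta_j.\tag{6}$$

**Proof:** Fix $x\in X$ and $0\ne w\in T_xX$. Distinct rational functions $(\phi_i)_{i\in S}$, viewed as sections of $\mathcal O$, define a curve of screens $(\phi_iw)$ of $S$ at $x$. Its $L$-degree is $-c_a(\phi)$, so $c_a(\phi)\le0$.

For functions indexed by $N'$, place all labels at $x$ with the screen $(\phi_iw)$, where $\phi_i=\phi_*$ on $S$, and keep the screen of $S$ fixed. Then (2) gives $c_{a'}(\phi)\le0$ in the same way.

(1) By Lemma 4(1), $c_a(u)\le c_a(\omega u)$. Identify $\mathcal O(\nu)$ with $\mathcal O(\nu\cdot\infty)$. This turns the $\omega(u_i)$ into functions $\phi_i$ and lowers all orders at $\infty$ by $\nu$. Thus
$$c_a(\omega u)=\nu a_S+c_a(\phi)\le\nu a_S.$$
Now use (3).

(2) Take a general point of the target as $\infty$. The $f_j$ become rational functions $\phi_j$ with $\delta_j$ simple poles, no two having a common pole. The contact orders are unchanged, except that at each pole of $\phi_j$ the orders $v_t(i,j)$ drop from $0$ to $-1$. Hence
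$$0\ge c_{a'}(\phi)=c_{a'}(f)+\sum_j\delta_j\,(a'_{N'\setminus j}-a'_{N'}).$$
The second inequality in (6) is Lemma 4(2). ∎

### 5.4. Proof of Theorem 3

The *length* of a $K_X$-negative extremal ray is the least anticanonical degree of a rational curve in it. We use three known results.

- For a ray of length $l$, a component $E$ of the exceptional locus of its contraction and a component $\Phi\subseteq E$ of a nontrivial fiber satisfy $\dim E+\dim\Phi\ge d+l-1$ [Wi, Theorem 1.1].
- An equidimensional extremal contraction of fiber type, with relative dimension $r$ and length $r+1$, is a projective bundle [HN, Theorem 1.3].
- A Fano $d$-fold on which every rational curve has anticanonical degree at least $d$ is a projective space or a quadric [DH].

By the first result, a ray of length at least $d$ contracts $X$ onto a curve or a point, and in the former case its length is exactly $d$. So the following three cases are exhaustive.

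**Case 1: Every $K_X$-negative extremal ray has length at most $d-1$.**

By the cone theorem, $(d-1)A_j+\alpha_jK_X$ is nef. Putting $\kappa_j=-K_X\cdot\gamma_j$, we get
$$A_j\cdot\gamma_j\ge\frac{\alpha_j\kappa_j}{d-1}.\tag{7}$$

A map from $\mathbb P^1$ through a very general point of a nonsingular projective variety is free [Ko, II.3.11]. Its anticanonical degree is therefore nonnegative, and positive if the map is nonconstant. We apply this on $\mathbb P(T_X)$ and on the spaces $X[J]$, $J\subseteq N'$, all of which are dominated by $D_S$.

*Claim: Inequality (5) holds with $\nu=\lfloor2\kappa_*/d\rfloor$.*

Split $\gamma_*^*T_X=\mathcal V_+\oplus\mathcal V_-$, where the summands of $\mathcal V_+$ have degree greater than $\nu$ and those of $\mathcal V_-$ have degree at most $\nu$. Each difference $w=(u_i-u_j)(t_0)$ defines a very general point of $\mathbb P(T_X)$.

If $w$ lay in $\mathcal V_+$, it would lie in a line subbundle of degree $\mu>\nu$. That subbundle would define a map $\mathbb P^1\to\mathbb P(T_X)$ through $[w]$ of anticanonical degree $2\kappa_*-d\mu<0$, which is impossible. Since $\mathcal V_-^*(\nu)$ is globally generated, a general $\omega$ is nonzero on all these differences. This proves the claim.

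Let $b_T\ge0$ be the degree of $D_T\subset X[N']$ on $p'\circ C$, so that $c_{a'}(\gamma)=\sum a'_Tb_T$. The divisor $D_U\subset X[J]$ has discrepancy $d(|U|-1)-1\ge(d-1)(|U|-1)$ over $X^J$. Freeness in $X[J]$ therefore gives
$$\sum_{j\in J}\kappa_j\ge(d-1)\sum_Tb_T\max(|T\cap J|-1,0).\tag{8}$$
The inequality is strict if some $\gamma_j$, $j\in J$, is nonconstant.

Put $\beta_j=\alpha_j$ for $j\in N'\setminus\{*\}$, and $\beta_*=\alpha_S-2a_S(d-1)/d$. By Lemma 4, all $\beta_j$ are positive and $\beta_j\ge\alpha'_j$. Apply (8) to $J=\{j:\beta_j>\tau\}$ and integrate over $\tau>0$. We obtain
$$\frac1{d-1}\sum_{j\in N'}\beta_j\kappa_j>\sum_Tb_T\Big(\sum_{j\in T}\beta_j-\max_{j\in T}\beta_j\Big).$$
Build up $T$ one label at a time, starting from a label where $\beta$ is largest. Lemma 4(2) then shows that the bracket is at least $a'_T$. Together with (7), this yields
$$\sum_{j\in N}A_j\cdot\gamma_j-\nu a_S\ \ge\ \frac1{d-1}\sum_{j\in N'}\beta_j\kappa_j\ >\ c_{a'}(\gamma),$$
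contradicting (5).

**Case 2: $X$ is a projective bundle $\rho:X\to B$ over a curve.**

First observe that a nonconstant morphism $\psi$ from $X$, fixed before choosing $C(t_0)$, cannot contract all the $\gamma_j$. If it did, the $\gamma_j$ with $j\in N'$ would lie in distinct fibers, so $c_{a'}(\gamma)=0$. The differential $d\psi$ followed by a general linear form would give an $\omega$ with $\nu=0$. Then (5) would say $\sum A_j\cdot\gamma_j\le0$, which is false.

Taking $\psi=\rho$ shows that $B=\mathbb P^1$. The bundle therefore splits. Twist it so that its tautological divisor $\xi$ is globally generated and has degree $0$ on a section $\sigma$. Let $l$ be a line in a fiber, and let $\delta_j$ be the degree of $f_j=\rho\circ\gamma_j$. Then $\gamma_j\equiv\delta_j\sigma+(\xi\cdot\gamma_j)\,l$, so
$$A_j\cdot\gamma_j\ge\alpha_j(\delta_j+\xi\cdot\gamma_j).$$

By generality of $C(t_0)$, the $f_j$ with $j\in N'$ are distinct, and we may take $\omega=d\rho$ with $\nu=2\delta_*$. Also $c_{a'}(\gamma)\le c_{a'}(f)$. So (5) and (6) give
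$$\sum_{j\in N}A_j\cdot\gamma_j\le\sum_{j\in N}\alpha_j\delta_j.$$
Hence $\xi\cdot\gamma_j=0$ for all $j$. This contradicts the first observation, applied to the morphism defined by $\xi$.

**Case 3: $X$ is $\mathbb P^d$, or a quadric with $d\ge3$.**

Use the standard embedding, and let $e_j$ be the degree of $\gamma_j$. Then $A_j\cdot\gamma_j=\alpha_je_j$. The differential of a general linear projection to $\mathbb P^1$ gives an $\omega$ with $\nu=2e_*$.

Consider any linear projection to $\mathbb P^1$ with the following two properties:

- it is defined at the finitely many points where two of the $\gamma_j$, $j\in N'$, collide;
- it is defined at the points $\gamma_j(t_0)$, $j\in N'$, and separates them.

Composing it with the $\gamma_j$ gives distinct maps $f_j$ of degrees $\delta_j\le e_j$, with $c_{a'}(\gamma)\le c_{a'}(f)$. By (5) and (6),
$$\sum_{j\in N'}\alpha'_je_j\le\sum_{j\in N'}(a'_{N'}-a'_{N'\setminus j})\,\delta_j\le\sum_{j\in N'}\alpha'_j\delta_j.\tag{9}$$

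Let $X=\mathbb P^d$. The hypothesis $L\cdot C_j>0$ says that (4) is strict for $U=N\setminus\{j\}$ and $U'=\emptyset$. The proof of Lemma 4(2) then gives $a'_{N'}-a'_{N'\setminus j}<\alpha'_j$ for every $j\in N'$; for $j=*$, the last summand is strict. A general projection has $\delta_j=e_j$, and some $e_j$ is positive. This contradicts (9).

Let $X$ be a quadric. On a line of $X$, take $x_j=c_jt$ for $j\in S$, with distinct nonzero $c_j$. This curve meets $F(X,n)$, and the labels of $S$ collide only at $t=0,\infty$, to first order. So its $L$-degree $\alpha_S-2a_S$ is positive. Thus all $\alpha'_j$ are positive.

Choose a nonconstant $\gamma_{j_0}$ with $j_0\in N'$, and a general point $z$ of its image. The line joining two of the general points $\gamma_j(t_0)$ meets the quadric only in those two points, so it avoids $z$. Hence a general projection whose center contains $z$ has both required properties. It also has $\delta_{j_0}<e_{j_0}$, contradicting (9).

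All three cases are impossible. This proves Theorem 3 and the Main Theorem. ∎
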